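# Geometric cooling for semi-discrete optimal transport: one pass, rate 1/n, and logarithmic dependence on the regularization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-pass algorithm for entropic optimal transport onto $J$ atoms that uses $O(J)$ memory and $O(J)$ operations per sample. For every source measure, every integrable cost and every $\varepsilon>0$, its mean squared marginal error after $n$ samples is at most $4(1+\log J)\log(1+B/\varepsilon)/n$, where $B$ bounds the mean oscillation of the cost. No curvature constant appears. A three-stage version attains the optimal leading constant, with a remainder that is again free of curvature and polylogarithmic in $1/\varepsilon$. We deduce stronger forms of the convergence theorems of Bercu, Bigot, Gadat and Siviero, and new rates for unregularized transport.

## 1. Setting and previous results

Let $\mu$ be a probability measure and let $X_1,X_2,\dots$ be i.i.d. with law $\mu$. Let $\nu\in\mathbb R^J$, $J\ge2$, be a positive probability vector, and write $c(x)=(c(x,y_j))_{j\le J}$. **Our only standing assumption is that $c$ is $\mu$-integrable.** Integrals are with respect to $\mu$. Let $B>0$ be any number with
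$$B\ge\int \operatorname{osc}c,\qquad \operatorname{osc}f=\max_jf_j-\min_jf_j .$$

We write $|\cdot|$ and $|\cdot|_1$ for the Euclidean and $\ell^1$ norms, and $\|Z\|=(\mathbb E|Z|^2)^{1/2}$. The softmax is $\operatorname{sm}(f)=e^f/\sum_je^{f_j}$. Functions, products and ratios of vectors are taken coordinatewise. The letter $C$ denotes absolute constants.

The regularized transport cost is $W_\varepsilon=-\min H$, where
$$H(v)=\int h(\cdot,v),\qquad h(x,v)=\varepsilon+\varepsilon\log\sum_j\nu_je^{(v_j-c_j(x))/\varepsilon}-\langle\nu,v\rangle .$$
Put
$$\pi_v(x)=\operatorname{sm}\big(\log\nu+(v-c(x))/\varepsilon\big),\qquad p(v)=\int\pi_v .$$
Then $\nabla H(v)=p(v)-\nu$. The kernel $\pi_v$ defines the optimal entropic plan from $\mu$ to $p(v)$, so $|\nabla H(v)|$ is the *marginal error*. It controls the errors on the plan and on the potential (Lemmas 8 and 9).

Let $v^*\in\mathbf 1^\perp$ minimize $H$, and set
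$$\xi=\pi_{v^*}-\nu,\qquad G=\int\xi\xi^{\mathsf T},\qquad A=\nabla^2H(v^*),\qquad \Sigma^*=A^+GA^+ .$$
Here $A^+$ is the pseudo-inverse and $\Sigma^*$ is the optimal asymptotic covariance. Note that $\operatorname{tr}G\le1$.

**The Gauss–Newton theorems.** Bercu, Bigot, Gadat and Siviero [1] study a stochastic Gauss–Newton method that costs $O(J^2)$ per sample. They assume that $G$ is invertible on $\mathbf 1^\perp$ and that $\varepsilon\le\nu_{\min}/(\nu_{\max}-\nu_{\min})$. Their Theorems 3.2–3.4 state:

- for a step exponent $\alpha\in(0,\frac12)$, the bound $\mathbb E|V_n-v^*|^2\le c_\varepsilon n^{-(1-\alpha)}$;
- for $\alpha=0$, the almost sure rate $\log n/n$ and a central limit theorem with a suboptimal covariance.

They leave the dependence on $\varepsilon$ open.

Their proofs use the inequality $G\preceq A$ [1, Proposition 3.1]. It rests on an eigenvalue bound withdrawn in the erratum to [2], and it is false in general. Take $J=2$, $\nu$ uniform, and $c(X)$ uniform on $\{(0,1),(1,0)\}$. With $\sigma=(1+e^{1/\varepsilon})^{-1}$, the nonzero eigenvalues of $G$ and $A$ are $2(\frac12-\sigma)^2$ and $2\sigma(1-\sigma)/\varepsilon$. They tend to $\frac12$ and $0$ as $\varepsilon\to0$. The example also shows that the curvature can be exponentially small in $1/\varepsilon$.

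**The best other one-pass results** known to us are of three kinds.

1. *Bounds that depend on curvature.* Averaged SGD, introduced for this problem in [3], is asymptotically efficient [2]. It has rate $O(1/n)$, with constants depending on $1/\varepsilon$ and on the curvature at $v^*$ [4, 5]. General efficient methods [6, 7] also have remainders that depend on curvature.
2. *Bounds that are polynomial in $1/\varepsilon$.* Let $\Delta=H(0)-\min H$. SGD gives $\mathbb E\,\chi^2(p(V)\,|\,\nu)\lesssim\nu_{\min}^{-1}\sqrt{\Delta/(\varepsilon n)}$ [8]. Recursive regularization [9, 10] reaches marginal error $\delta$ with $\tilde O\big(\delta^{-2}+\varepsilon^{-1/2}\min\{\sqrt{|v^*|/\delta},\sqrt\Delta/\delta\}\big)$ samples.
3. *Bounds under geometric assumptions.* Genans, Godichon-Baggioni, Vialard and Wintenberger [11, 12] obtain the rates $1/n$ for the unregularized potential and $n^{-1/2}$ for the map. They assume a quadratic or Ma–Trudinger–Wang cost, a Hölder density, and a Poincaré-type inequality or a positive density. The method of [12] lowers $\varepsilon$ polynomially in time.

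Lowering $\varepsilon$ *geometrically* is a standard heuristic for Sinkhorn's algorithm [13]; see [14] for the theory of slower schedules. The recent guarantee for geometric schedules in [15] asks for a number of iterations per temperature that grows with the inverse temperature.

## 2. Algorithms and new results

All the algorithms are built from one procedure.

**Procedure $\mathrm{Cool}(r,u_0,L,m)$.** The inputs are a measurable function $r$ with values in $(0,\infty)^J$ and $\log r$ bounded, a vector $u_0$, a number $L>0$, and $m$ fresh samples $X_1,\dots,X_m$. Put
$$a=e^{L/m}-1,\qquad s_t=\frac{e^{Lt/m}-1}{e^L-1},\qquad P_t(x)=\operatorname{sm}\Big(u_t+(1-s_t)\log r(x)-s_t\frac{c(x)}\varepsilon\Big).$$
Start from $z_0=0$. For $t=0,\dots,m-1$, set
$$u_{t+1}=(1+a)u_t-2z_t,\qquad z_{t+1}=z_t+P_{t+1}(X_{t+1})-P_t(X_{t+1}).$$
Return the projection $V$ of $\varepsilon(u_m-\log\nu)$ onto $\mathbf 1^\perp$. Since $s_m=1$, we have $\pi_V=P_m$.

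Each sample costs two softmax evaluations and is then discarded. The update of $z_t$ is the recursive estimator of SARAH [16], here without an initial batch.

**Theorem 1.** *Let $V=\mathrm{Cool}(\mathbf 1,\log\nu,\log(1+B/\varepsilon),n)$. For all $\mu,c,\nu$, all $\varepsilon>0$ and all $n\ge1$,*
$$\mathbb E|\nabla H(V)|^2\le\beta_n:=\frac{4(1+\log J)\log(1+B/\varepsilon)}{n}.$$

Marginal error $\delta$ therefore needs only $O(\delta^{-2}\log J\,\log(1+B/\varepsilon))$ samples. Compared with the curvature-free bounds [8–10], the dependence on $1/\varepsilon$ drops from polynomial to logarithmic. Restarting on blocks of doubling length removes the need to know $n$, at the cost of a factor $4$.

The logarithms can be removed from the leading term.

**Three-stage algorithm.** Use three disjoint blocks of $N_1,N_2,N_3\ge2$ samples.

1. Compute $V^0$ as in Theorem 1 from the first block. Put $\kappa=\pi_{V^0}$.
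2. Let $\hat p$ be the mean of $\kappa$ over the second block. Put $\theta=(1-\nu/\hat p)_+$ and $w=(\nu-\hat p)_+/|(\nu-\hat p)_+|_1$, with $w=\nu$ if $\hat p=\nu$. Define
$$Mf=f-\theta f+\langle\theta,f\rangle w,\qquad q(x)=\Big(1-\frac1{N_3}\Big)M\kappa(x)+\frac{\mathbf 1}{N_3J}.$$
3. With $L=\log\big(N_3J(1+B/\varepsilon)\big)$, return $V=\mathrm{Cool}(q,0,L,N_3)$, run on the third block.

The map $M$ is the rounding step of Altschuler, Weed and Rigollet [17]. Memory and work per sample remain $O(J)$.

**Theorem 2.** *Let $\bar\xi$ be the mean of $\xi$ over the second block, and let $m=\min(N_1,N_2,N_3)$. For all $\mu,c,\nu,\varepsilon$,*
$$\|\nabla H(V)+\bar\xi\|\le C\,(JL^2/m)^{3/4}.\tag{1}$$
*In particular, let $\Lambda=\log(nJ(1+B/\varepsilon))$ and $\eta=(J^3\Lambda^6/n)^{1/7}$, and suppose $\eta\le1/6$. With $N_1=N_3=\lceil\eta n\rceil$ and $N_2=n-2N_1$,*
$$\big|\,n\,\mathbb E|\nabla H(V)|^2-\operatorname{tr}G\,\big|\le C\eta.\tag{2}$$

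The constant $\operatorname{tr}G$ is optimal even among estimators that store the whole sample (Proposition 6).

Theorems 1 and 2 are the main new results. The next theorem shows that the same method improves the conclusions of [1] on the potential and the cost, without the hypotheses on $G$ and $\varepsilon$. A limit law as in (b) was already known for averaged SGD [2].

**Theorem 3.** *There is an online version $(\hat V_n)$ of the three-stage algorithm, with no tuning parameter and $O(J)$ memory and work per sample, such that for every fixed $\mu,c,\nu,\varepsilon$:*

- *(a) $n\,\mathbb E|\hat V_n-v^*|^2\to\operatorname{tr}\Sigma^*$. In particular $\sup_nn\,\mathbb E|\hat V_n-v^*|^2<\infty$.*
- *(b) $\sqrt n(\hat V_n-v^*)\Rightarrow\mathcal N(0,\Sigma^*)$.*
- *(c) $|\hat V_n-v^*|^2=O(\log\log n/n)$ almost surely.*
- *(d) The estimator $\hat W_n=-\frac1n\sum_{t\le n}h(X_t,\hat V_{t-1})$ has bias $O(\log n/n)$. If $c\in L^2(\mu)$, then $\mathbb E|\hat W_n-W_\varepsilon|=O(n^{-1/2})$ and $\sqrt n(\hat W_n-W_\varepsilon)\Rightarrow\mathcal N(0,\operatorname{Var}h(X,v^*))$.*

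For explicit bounds on the potential, let $\Pi_\rho$ be the projection onto the centred ball of radius $\rho$. Let $\lambda$ be the least eigenvalue of $\nabla^2H(v)$ on $\mathbf 1^\perp$, minimized over $\{v:|\nabla H(v)|\le\nu_{\min}/2\}$. Lemma 9 shows that $\lambda>0$.

**Corollary 4.** *For $V$ as in Theorem 1 and $\rho=B/\nu_{\min}$,*
$$\mathbb E\Big(\int|\pi_V-\pi_{v^*}|_1\Big)^2\le J^3\beta_n,\qquad \mathbb E|\Pi_\rho V-v^*|^2\le\max\Big(\frac1\lambda,\frac{4B}{\nu_{\min}^2}\Big)^2\beta_n .$$
*Suppose that $c(x,y)=|x-y|^2/2$ and that $\mu$ is supported on a compact convex set $\mathcal X$, with density between $f_{\min}>0$ and $f_{\max}$. Then $1/\lambda\le2(K+\varepsilon)/\nu_{\min}$, where $K=e^{\operatorname{diam}(\mathcal X)\max_j|y_j|}f_{\max}/f_{\min}$.*

In this standard setting, the bound $c_\varepsilon n^{-(1-\alpha)}$ of [1] is thus replaced by $O(\log(1+B/\varepsilon)/n)$, uniformly in $\varepsilon\le1$.

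Because $\varepsilon$ enters only through a logarithm, we can also treat unregularized transport. Let $T_\psi(x)=\arg\max_j(\psi_j-c_j(x))$, and let $T^*$ be the optimal unregularized map.

**Corollary 5.** *Suppose that each $c_i(X)-c_j(X)$, $i\ne j$, has a density bounded by $D$. Take $\varepsilon=1/(2J^2Dn)$ and $\psi=V+\varepsilon\log\nu$, and let $\tilde p_j=\mu(T_\psi=j)$. Then*
$$\|\tilde p-\nu\|\le\gamma_n,\qquad \mathbb E\,\mu(T_\psi\ne T^*)\le\tfrac12J^{3/2}\gamma_n .$$
*Here $\gamma_n=\sqrt{\beta_n}+1/n$ for $V$ as in Theorem 1, and $\gamma_n=(1+C\eta)/\sqrt n$ for $V$ as in (2).*

For the quadratic cost, the hypothesis holds for nondegenerate Gaussians and for every bounded density with bounded support, connected or not. The map bound in [11] is $O(J^2/(\lambda_0\sqrt n))$, where $\lambda_0$ is the curvature at the optimum. Corollary 5 needs no Poincaré inequality and no regularity of the density, and it has no factor $1/\lambda_0$.

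**Proposition 6.** *Fix $\mu,c,\nu,\varepsilon$. Let $H_\zeta$ be the objective for the source measure $\mu_\zeta=(1+\langle\zeta,\xi\rangle)\mu$. For any estimators $V_n$ based on $n$ samples from $\mu_\zeta$,*
$$\liminf_{n\to\infty}\ \sup_{|\zeta|_\infty\le n^{-1/3}}n\,\mathbb E_\zeta|\nabla H_\zeta(V_n)|^2\ge\operatorname{tr}G .$$

**Scope.** We replace the Gauss–Newton recursion and prove nothing new about that recursion itself. Operations are counted in real arithmetic. The bound (2) needs $n\gtrsim J^3\Lambda^6$, and we do not know whether the logarithms in Theorem 1 are necessary below that range.

## 3. The cooling lemma and Theorem 1

Cooling changes the second marginal very little, because the total change is bounded by a telescoping entropy term.

**Lemma 7.** *In $\mathrm{Cool}(r,u_0,L,m)$, put $b=a/(e^L-1)$, $\ell=\log r+c/\varepsilon$, and*
$$\Phi(P)=\int\big\langle P,\ a\log(P/r)-b\ell\big\rangle .$$
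*Then*
$$\mathbb E\Big|p(V)-\int P_0\Big|^2\le2\,\mathbb E\big[\Phi(\pi_V)-\Phi(P_0)\big].$$

*Proof.* Write $\equiv$ for equality up to a multiple of $\mathbf 1$ that may depend on $x$. We have $\log(P_t/r)\equiv u_t-s_t\ell$ and $s_{t+1}=(1+a)s_t+b$. Hence
$$\log P_{t+1}-\log P_t\equiv a\log(P_t/r)-b\ell-2z_t.\tag{3}$$

Let $\Delta_t=P_{t+1}-P_t$ and $Q_t=\int|\Delta_t|^2$. The coordinates of $\Delta_t(x)$ sum to zero, so $|\Delta_t|_\infty\le\frac12|\Delta_t|_1$. Pinsker's inequality, applied in both directions, gives
$$\langle\log P_{t+1}-\log P_t,\Delta_t\rangle\ge|\Delta_t|_1^2\ge2|\Delta_t|^2 .$$
Since $\Phi$ is convex,
$$\int\langle a\log(P_t/r)-b\ell,\Delta_t\rangle\le\Phi(P_{t+1})-\Phi(P_t).$$
Pairing (3) with $\Delta_t$ and integrating, we obtain
$$2\Big\langle z_t,\int\Delta_t\Big\rangle+2Q_t\le\Phi(P_{t+1})-\Phi(P_t).\tag{4}$$

The vector $z_t$ and the function $\Delta_t$ are determined by $\mathcal F_t=\sigma(X_1,\dots,X_t)$. Therefore
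$$\mathbb E\big[|z_{t+1}|^2\,\big|\,\mathcal F_t\big]=|z_t|^2+2\Big\langle z_t,\int\Delta_t\Big\rangle+Q_t .$$
Insert (4), take expectations and sum over $t$:
$$\mathbb E|z_m|^2+\sum_{t<m}\mathbb EQ_t\le\mathbb E\big[\Phi(P_m)-\Phi(P_0)\big].\tag{5}$$

Let $d=\int(P_m-P_0)$. Then $z_m-d=\sum_{t<m}\big(\Delta_t(X_{t+1})-\int\Delta_t\big)$ is a sum of martingale differences, so $\mathbb E|z_m-d|^2\le\sum_{t<m}\mathbb EQ_t$. The lemma follows from (5) and $|d|^2\le2|z_m|^2+2|z_m-d|^2$. ∎

**Proof of Theorem 1.** Here $P_0=\nu$, $\ell=c/\varepsilon$ and $b=a\varepsilon/B$. Since $\langle\pi_V,\log\pi_V\rangle\le0$ and $\langle\nu-\pi_V,c\rangle\le\operatorname{osc}c$,
$$\Phi(\pi_V)-\Phi(\nu)\le-a\langle\nu,\log\nu\rangle+bB/\varepsilon\le a(\log J+1).$$
If $L=\log(1+B/\varepsilon)\le n$, then $a\le2L/n$ and Lemma 7 gives the claim. If $L>n$, the claim follows from $|p(V)-\nu|^2\le2$. ∎

## 4. Proof of Theorem 2

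We need a stability estimate that does not depend on $\varepsilon$. For unregularized Laguerre cells, an estimate of this type is due to Bansil and Kitagawa [18].

**Lemma 8.** *For all $v,v'$,*
$$\int|\pi_{v'}-\pi_v|_1\le J\,|p(v')-p(v)|_1\le J^{3/2}|p(v')-p(v)| .$$
*The same holds for the indicator vectors of $T_v,T_{v'}$ and their integrals, provided the maximizers are almost everywhere unique.*

*Proof.* Order the coordinates so that $v'_j-v_j$ is nonincreasing in $j$. Put $F_k=\sum_{j\le k}(\pi_{v'}-\pi_v)_j$, so that $F_0=F_J=0$.

The vector $\pi_{v'}(x)$ is proportional to $\pi_v(x)$ times a nonincreasing sequence of weights. Hence $F_k\ge0$. In the unregularized case, $F_k\ge0$ because $T_v\le k$ implies $T_{v'}\le k$. Thus
$$|\pi_{v'}-\pi_v|_1=\sum_k|F_k-F_{k-1}|\le2\sum_kF_k .$$
Finally, $\int F_k=\sum_{j\le k}(p(v')-p(v))_j\le\frac12|p(v')-p(v)|_1$. ∎

**Proof of Theorem 2.** Put $\delta=L/\sqrt m$, and note that $L\ge\log4>1$. We must show that
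$$\|\nabla H(V)+\bar\xi\|^2\le CJ^{3/2}\delta^3.$$
The left side is at most $8$, so we may assume $J\delta^2\le1$. Then $L\le N_3$. Also $1/N_i\le\delta^2$ for each $i$.

Write $p^0=p(V^0)$, $y=p^0-\hat p$, $\bar q=\int q$ and $d=p(V)-\bar q$. Then
$$\nabla H(V)+\bar\xi=(y+\bar\xi)+(\bar q-\nu-y)+d .\tag{6}$$
Theorem 1 and a variance computation give
$$\|p^0-\nu\|\le\sqrt8\,\delta,\qquad\|y\|\le N_2^{-1/2}\le\delta.\tag{7}$$
We bound the three terms of (6) in turn.

*First term.* Given the first block, $y+\bar\xi$ is the centred empirical mean of $\pi_{v^*}-\kappa$. By Lemma 8 and (7),
$$\|y+\bar\xi\|^2\le\frac1{N_2}\mathbb E\int|\pi_{v^*}-\kappa|^2\le\delta^2\,\mathbb E\int|\pi_{v^*}-\kappa|_1\le CJ^{3/2}\delta^3 .$$

*Second term.* The linear map $M$ preserves probability vectors, and
$$M\hat p=\nu,\qquad|Mf-f|_1\le2\sum_j\theta_j|f_j|.$$
Let $S=\langle\theta,p^0\rangle$. Since $\theta\hat p=(\hat p-\nu)_+$ and $0\le\theta_j\le1$, we have $S\le|p^0-\nu|_1+2|y|_1$. Hence
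$$\|S\|\le C\sqrt J\delta,\qquad\int|q-\kappa|_1\le2S+2/N_3.\tag{8}$$

Next, $|\bar q-Mp^0|\le2/N_3$ and $Mp^0=\nu+My$. Therefore
$$|\bar q-\nu-y|\le2\delta^2+2\sum_j\theta_j|y_j| .$$
By Cauchy–Schwarz,
$$\Big(\sum_j\theta_j|y_j|\Big)^2\le\Big(S+\frac J{N_2}\Big)Y,\qquad Y=\sum_j\frac{y_j^2}{p_j^0+1/N_2}.$$
Given the first block, $y_j$ is a mean of $N_2$ independent centred variables, each bounded by $1$ and of variance at most $p^0_j$. Its conditional fourth moment is therefore at most
$$\frac{3(p_j^0)^2}{N_2^2}+\frac{p_j^0}{N_2^3}\le\frac{3(p_j^0+1/N_2)^2}{N_2^2}.$$
So $\|Y\|\le\sqrt3J/N_2\le\sqrt3J\delta^2$. Using (8) and $J/N_2\le J\delta^2\le\sqrt J\delta$, we obtain
$$\|\bar q-\nu-y\|^2\le8\delta^4+8\,\|S+J/N_2\|\,\|Y\|\le CJ^{3/2}\delta^3 .$$

*Third term.* Apply Lemma 7 conditionally on the first two blocks, with $r=P_0=q$:
$$\|d\|^2\le2a\,\mathbb E\int\mathrm{KL}(\pi_V|q)+2b\,\mathbb E\int\operatorname{osc}\ell .$$
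Since $1/(N_3J)\le q_j\le1$, we have
$$\int\operatorname{osc}\ell\le\log(N_3J)+B/\varepsilon\le L(1+B/\varepsilon).$$
Also $e^L-1\ge N_3(1+B/\varepsilon)$. Thus $b\int\operatorname{osc}\ell\le aL/N_3$.

For $0\le t\le e^L$ we have $t\log t-t+1\le L|t-1|$. Taking $t=(\pi_V)_j/q_j$ gives $\mathrm{KL}(\pi_V|q)\le L|\pi_V-q|_1$. As $a\le2L/N_3$, it follows that
$$\|d\|^2\le4\delta^2\Big(\mathbb E\int|\pi_V-q|_1+\frac1{N_3}\Big).\tag{9}$$

We use (9) twice. The trivial bound $|\pi_V-q|_1\le2$ gives $\|d\|\le C\delta$. Moreover, $|p(V)-p^0|_1\le\sqrt J|d|+\int|q-\kappa|_1$. Lemma 8, applied to $V$ and $V^0$, and (8) then give
$$\mathbb E\int|\pi_V-q|_1\le J^{3/2}\|d\|+(J+1)\,\mathbb E\int|q-\kappa|_1\le CJ^{3/2}\delta .$$
Substituting this into (9) yields $\|d\|^2\le CJ^{3/2}\delta^3$. This proves (1).

*Proof of (2).* We have $m=\lceil\eta n\rceil\le2\eta n\le n/3$ and $L\le\Lambda$. The right side of (1) is therefore at most
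$$C\Big(\frac{J\Lambda^2}{\eta n}\Big)^{3/4}=\frac{C\eta}{\sqrt n}.$$
Also $\|\bar\xi\|^2=\operatorname{tr}G/N_2$, $1\le n/N_2\le1+C\eta$ and $\operatorname{tr}G\le1$. The triangle inequality gives (2). ∎

## 5. Potentials and the transport cost

**Lemma 9.** *The map $p$ is a smooth diffeomorphism from $\mathbf 1^\perp$ onto the open simplex. Moreover $\lambda>0$ and $|v^*|\le B/\nu_{\min}$. For $v\in\mathbf 1^\perp$ and $g=\nabla H(v)$:*

- *(i) if $\rho\ge|v^*|$, then $|\Pi_\rho v-v^*|\le\max(1/\lambda,\,4\rho/\nu_{\min})\,|g|$;*
- *(ii) if $\rho\ge|v^*|+1$, then $|\Pi_\rho v-v^*-A^+g|\le C'\rho|g|^2$, where $C'$ depends only on $\mu,c,\nu,\varepsilon$.*

*Proof.* The Hessian $\varepsilon^{-1}\int(\operatorname{diag}\pi_v-\pi_v\pi_v^{\mathsf T})$ is smooth in $v$ and positive definite on $\mathbf 1^\perp$. So $p$ is injective and a local diffeomorphism. For any positive probability vector $p'$,
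$$H(v)+\langle\nu-p',v\rangle\ge p'_{\min}\operatorname{osc}v-\text{const}.$$
The left side therefore has a minimizer, at which $p(v)=p'$. This proves the first claim. Compactness then gives $\lambda>0$.

Let $f_v=\varepsilon\log\sum_k\nu_ke^{(v_k-c_k)/\varepsilon}$. The equation $p(v^*)=\nu$ reads $\int e^{(v_j^*-c_j-f_{v^*})/\varepsilon}=1$. Jensen's inequality gives $v_j^*\le\int(c_j+f_{v^*})$. The inequality $H(v^*)\le H(0)$ gives $\int f_{v^*}\le\langle\nu,v^*\rangle-\int\min_kc_k$. Hence
$$\omega_j:=B+\langle\nu,v^*\rangle-v_j^*\ge0,\qquad\langle\nu,\omega\rangle=B.$$
Since $-v^*$ is the projection of $\omega$ onto $\mathbf 1^\perp$, we get $|v^*|\le|\omega|_1\le B/\nu_{\min}$.

For (i), suppose first that $|g|\le\nu_{\min}/2$. Integrating the derivative of $p^{-1}$ along the segment from $\nu$ to $\nu+g$ gives $|v-v^*|\le|g|/\lambda$. The map $\Pi_\rho$ is nonexpansive and fixes $v^*$, so the bound follows. If $|g|>\nu_{\min}/2$, use $|\Pi_\rho v-v^*|\le2\rho$.

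For (ii), let $g_0=\min(\lambda,\nu_{\min}/2)$. If $|g|\le g_0$, then $\Pi_\rho v=v$, and the claim is Taylor's formula for $p^{-1}$ at $\nu$. If $|g|>g_0$, the left side is at most $2\rho+\sqrt2|A^+|_{\rm op}\le C'\rho g_0^2$ for a suitable $C'$. ∎

**Proof of Corollary 4.** The two bounds follow from Theorem 1, Lemma 8 and Lemma 9(i).

Under the additional assumptions, Delalande [19, Theorem 3.2] proves the following. For any positive target $p'$, at the optimal potential $v$ for that target,
$$\operatorname{Var}_{p'}(u)\le(K+\varepsilon)\langle u,\nabla^2H(v)u\rangle\qquad\text{for all }u\in\mathbb R^J.$$
Every $v$ is optimal for the target $p'=p(v)$. If $|p'-\nu|\le\nu_{\min}/2$ and $u\perp\mathbf 1$, then $\operatorname{Var}_{p'}(u)\ge\frac12\nu_{\min}|u|^2$. This gives the bound on $\lambda$. ∎

**Proof of Theorem 3.** The online algorithm runs the following tasks on a single stream.

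- For each $k\ge4$, run stage 1 on the samples with indices in $((k-1)!,k!]$, using the value $B=k!$. Call the result pilot $k$.
- Maintain the running mean of the kernel of pilot $k$ from time $k!+1$ to time $(k+2)!$.
- Put $t_i=i^7$ for $i\ge2$. At time $t_i$, choose $k$ with $(k+1)!\le t_i<(k+2)!$. Form $q$ from pilot $k$ and its current running mean. Run stage 3 on $(t_i,t_{i+1}]$, again with $B=k!$, and call the output $V^{(i)}$.

Report $\hat V_n=\Pi_kV^{(i)}$ for $t_{i+1}\le n<t_{i+2}$, and $\hat V_n=0$ for $n<t_3$. At most one pilot computation, two running means and one third stage are active at any time. Memory and work per sample are therefore $O(J)$.

For large $n$, we have $k!\ge\int\operatorname{osc}c$ and $k\ge|v^*|+1$. The three blocks defining $V^{(i)}$ are disjoint, and
$$N_1=n^{1-o(1)},\qquad N_2=t_i-k!\sim n,\qquad N_3\sim7n^{6/7},\qquad k,L=O(\log n).$$
By (1), $g:=\nabla H(V^{(i)})=-\bar\xi+R$, where $\|R\|=O(n^{-9/14}\log^{3/2}n)$ and $|R|\le3$. Thus $|g|^2\le2|\bar\xi|^2+6|R|$. Since $\mathbb E|\bar\xi|^4=O(n^{-2})$, Lemma 9(ii) gives
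$$\hat V_n-v^*=-A^+\bar\xi+e_i,\qquad\|e_i\|=O(n^{-9/14}\log^{5/2}n)=o(n^{-1/2}).$$
Now $\bar\xi$ is a mean of $N_2\sim n$ i.i.d. bounded centred vectors with covariance $G$. This proves (a) and (b).

Next, $t_i\,\mathbb E|e_i|^2=O(i^{-2}\log^5i)$ is summable, so $t_i|e_i|^2\to0$ almost surely. Also $N_2\bar\xi$ is a difference of two partial sums of $(\xi(X_t))$, both with at most $n$ terms. The law of the iterated logarithm gives (c).

For (d), let $D_t=h(X_t,\hat V_{t-1})-h(X_t,v^*)$. Since $|\nabla_vh|\le\sqrt2$ and $\nabla^2H\preceq I/\varepsilon$,
$$|D_t|\le\sqrt2\,|\hat V_{t-1}-v^*|,\qquad0\le\mathbb E[D_t|\mathcal F_{t-1}]\le\frac{|\hat V_{t-1}-v^*|^2}{2\varepsilon}.$$
By (a), the predictable part of $\sum_{t\le n}D_t$ is $O(\log n)$ in $L^1$, and its martingale part is $O(\sqrt{\log n})$ in $L^2$. Hence
$$\mathbb E\Big|\hat W_n+\frac1n\sum_{t\le n}h(X_t,v^*)\Big|=O\Big(\frac{\log n}n\Big).$$
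The variables $h(X_t,v^*)$ are i.i.d. with mean $-W_\varepsilon$, and they are square integrable when $c$ is. This proves (d). ∎

## 6. Unregularized transport and the lower bound

**Proof of Corollary 5.** Ties have probability zero. So the convex function $\psi\mapsto\int\max_j(\psi_j-c_j)-\langle\nu,\psi\rangle$ is differentiable, and it is coercive on $\mathbf 1^\perp$. At a minimizer $\psi^*$, the cells of $T_{\psi^*}$ have masses $\nu$. By Kantorovich duality, $T^*=T_{\psi^*}$.

Let $\mathbf e_j$ denote the $j$-th basis vector. Since $\pi_V=\operatorname{sm}((\psi-c)/\varepsilon)$,
$$\int|\pi_V-\mathbf e_{T_\psi}|_1\le2\sum_{i<j}\int e^{-|\psi_i-\psi_j-c_i+c_j|/\varepsilon}\le2J^2D\varepsilon=\frac1n .$$
Thus $|\tilde p-\nu|\le|\nabla H(V)|+1/n$. Theorem 1, or (2) together with $\eta\ge n^{-1/2}$, gives $\|\tilde p-\nu\|\le\gamma_n$. Finally, Lemma 8 gives $2\mu(T_\psi\ne T^*)\le J^{3/2}|\tilde p-\nu|$. ∎

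**Proof of Proposition 6.** We use the van Trees argument [20]. Assume $\operatorname{tr}G>0$, and let $\tau=n^{-1/3}$ with $n$ large. If $|\zeta|_\infty\le\tau$, then $|\langle\zeta,\xi\rangle|\le2\tau$, so $\mu_\zeta$ is a probability measure.

Draw $\zeta$ from the density proportional to $\prod_j(1-\zeta_j^2/\tau^2)^2$ on $[-\tau,\tau]^J$. Its Fisher information is $10/\tau^2$ per coordinate. Let $U$ be the gradient in $\zeta$ of the joint log-density of $(\zeta,X_1,\dots,X_n)$. The vector $g=\nabla H(V_n)$ depends only on the data. Integration by parts in $\zeta$ and a direct computation give
$$\mathbb E\langle g+G\zeta,U\rangle=-\operatorname{tr}G,\qquad\mathbb E|U|^2\le\frac{10J}{\tau^2}+\frac{n\operatorname{tr}G}{1-2\tau}.$$
By Cauchy–Schwarz, $\|g+G\zeta\|^2\ge(1-o(1))\operatorname{tr}G/n$.

On the other hand,
$$\nabla H_\zeta(V_n)=g+G\zeta+\int(\pi_{V_n}-\pi_{v^*})\langle\zeta,\xi\rangle .$$
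By Lemma 8, the last term has norm at most $2\tau J^{3/2}|g|$. Since $|G\zeta|\le\sqrt J\tau$,
$$\|\nabla H_\zeta(V_n)\|\ge(1-2\tau J^{3/2})\,\|g+G\zeta\|-2J^2\tau^2 .$$
Now $\tau^2=o(n^{-1/2})$, and the supremum over $\zeta$ dominates the prior average. ∎
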